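\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integrable equations for Bessel kernel determinants]{A short proof of the integrable equations\\ for Bessel kernel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

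\begin{abstract}
Ruzza proved, by Riemann--Hilbert methods, that multiplicative statistics of the Bessel point process solve a nonlinear partial differential equation and can be expressed through the wave function of its Lax pair.
We prove his theorem from one scalar linear integral equation.
Differentiating this equation gives the Sturm--Liouville equation.
Translating and dilating the weight gives the integral relations and the second Lax equation.
The nonlinear equation, including its constant, is then the vanishing of a $2\times2$ determinant at the hard edge.
The argument covers all orders $\alpha>-1$ and weights with jumps and changes of sign.
\end{abstract}

\maketitle

\section{Introduction and results}

For $\alpha>-1$, the \textit{Bessel kernel}
\be
\label{eq:Bessel}
K_{\mathsf{Be}}(\lambda,\mu)=\frac{\J_\alpha(\sqrt\lambda)\sqrt\mu\,\J_\alpha'(\sqrt\mu)-\sqrt\lambda\,\J_\alpha'(\sqrt\lambda)\J_\alpha(\sqrt\mu)}{2(\lambda-\mu)},\qquad\lambda,\mu>0,
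\ee
defines the determinantal point process found at the hard edge of random matrix spectra.
Given a function $\sigma$ and parameters $x>0$, $t\in\mathbb R$, the average of $\prod_i\bigl(1-\sigma(x^{-2}\lambda_i+t)\bigr)$ over this process is
\be
\label{eq:Q}
Q_\sigma(x,t)=1+\sum_{n\geq1}\frac{(-1)^n}{n!}\int_{(0,+\infty)^n}\det\bigl(K_{\mathsf{Be}}(\lambda_i,\lambda_j)\bigr)_{i,j=1}^n\prod_{i=1}^n\sigma(x^{-2}\lambda_i+t)\,\dd\lambda_i.
\ee
For step functions $\sigma$, this determinant is governed by the Painlev\'e\,V equation~\cite{TW} or by a system of such equations~\cite{CD}.
Ruzza~\cite{R} found the equations for the following much larger class, in analogy with the Airy and sine cases~\cite{ACQ,CCR,CT}.
Our aim is to give a simpler proof of his result.

\begin{assumption}
\label{assumption}
The function $\sigma:\mathbb R\to\mathbb R$ is the sum of a smooth function $\sigma_0$, with $\sigma_0'\in L^1(0,+\infty)$, and a step function with finitely many jumps.
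It decays faster than any power at~$+\infty$.
\end{assumption}

On the set $\Omega=\{(x,t):x>0,\ Q_\sigma(x,t)\neq0\}$, put
\be
\label{eq:v}
v=-\frac{\partial_xQ_\sigma}{Q_\sigma}+\frac{xt}2-\frac{4\alpha^2-1}{8x}.
\ee
Variables written as subscripts indicate derivatives.
If $\alpha\leq0$ and $\sigma$ jumps at $t$, then $t$-derivatives are taken from the right.
Stieltjes integrals $\int_t^{+\infty}\cdots\,\dd\sigma$ are limits of integrals over the open intervals $(t,L)$ as $L\to+\infty$.

\begin{theorem}[{\cite[Theorem~1.2]{R}}]
\label{thm}
Let $\alpha>-1$ and let $\sigma$ satisfy Assumption~\ref{assumption}.
\begin{itemize}
\item[(i)] For each $t\in\mathbb R$, we have $Q_\sigma(x,t)\neq0$ for all sufficiently small $x>0$.
If $0\leq\sigma\leq1$, then $\Omega=(0,+\infty)\times\mathbb R$.
\item[(ii)] Everywhere in $\Omega$,
\be
\label{eq:PDE}
(2v_x-t)\,{v_t}^2+\frac14{v_{xt}}^2-\frac12v_{xxt}\,v_t=\frac{\alpha^2}4.
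\ee
\item[(iii)] There is a real function $f=f(x;\lambda,t)$, defined for $(x,t)\in\Omega$ and $\lambda>t$, such that
\begin{gather}
\label{eq:SL}
-f_{xx}+2v_xf=\lambda f,\qquad f\sim\sqrt x\,\J_\alpha(x\sqrt{\lambda-t})\quad\text{as }x\to0_+,
\\
\label{eq:ft}
(\lambda-t)f_t=\frac12v_{xt}f-v_tf_x,
\\
\label{eq:nonlocal}
2v_t=x+\int_t^{+\infty}f(x;\lambda,t)^2\,\dd\sigma(\lambda).
\end{gather}
Furthermore, as long as $Q_\sigma(\cdot,t)$ has no zero in $(0,x]$,
\be
\label{eq:integration}
Q_\sigma(x,t)=\exp\int_0^x\log\biggl(\frac xy\biggr)\biggl(\int_t^{+\infty}(\lambda-t)f(y;\lambda,t)^2\,\dd\sigma(\lambda)\biggr)\dd y.
\ee
\end{itemize}
\end{theorem}

Sections~\ref{sec:operator}--\ref{sec:proof} contain the proof, which uses no result of~\cite{R}.

\subsection{Remarks on Theorem~\ref{thm}}

\subsubsection{The formulation}
We have spelled out three points that are implicit in~\cite{R}. None of them weakens the statement.
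\begin{itemize}
\item The function $v$ exists only on $\Omega$.
Likewise, the outer integral in~\eqref{eq:integration} does not exist as a Lebesgue integral at or beyond the first zero of $Q_\sigma(\cdot,t)$.
If it did, the formula would keep $\log Q_\sigma$ bounded up to that zero.
\item For $\alpha\leq0$, the two-sided derivative $v_t$ can fail to exist at a jump.
If $\sigma=1_{(-\infty,0]}$, then $\partial_x\log Q_\sigma$ vanishes for $t\geq0$ and, by~\eqref{eq:Jacobi} below, is of exact order $|t|^{\alpha+1}$ as $t\to0_-$.
\item Assumption~\ref{assumption} does not provide moments of $|\dd\sigma|$, which is why we define the Stieltjes integrals as limits.
We prove that these limits exist.
They agree with the absolutely convergent integrals whenever those exist.
\end{itemize}

\subsubsection{Earlier work}
The only complete proof of Theorem~\ref{thm} known to us is that of~\cite{R}, but parts of the statement have been reached in other ways.

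Our wave function is the resolvent applied to a Bessel function.
This construction, and the relation between the potential and the determinant, go back to Gelfand--Levitan theory~\cite{GL,Dyson}.
The use of a rank-one derivative together with a rank-two commutator is the method of Its, Izergin, Korepin, and Slavnov~\cite{IIKS} and of Tracy and Widom~\cite{TW}.
Lemma~\ref{lemma:CD} and Proposition~\ref{prop:x} are instances of it.
Closest to our approach is the work of Belitsky and Korchemsky~\cite{BK} in gauge theory (see also~\cite{BBK}).
They applied this method to Bessel determinants with a smooth weight, and obtained counterparts of the differential equation in~\eqref{eq:SL} and of the quadratic identities behind~\eqref{eq:nonlocal} and~\eqref{eq:integration}.

More recently, Dai and Sheng~\cite{DS} derived the $x$-differentiated form of~\eqref{eq:PDE}, in which $\alpha$ no longer appears, as a reduction of the modified KP and two-dimensional Toda equations.
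Molag, Silva, and Zhang~\cite{MSZ} obtained related nonlocal equations for Fermi-type weights by Riemann--Hilbert analysis.

\subsubsection{What is simplified}
The proof is short because of two steps that we have not found in the literature.
First, we obtain~\eqref{eq:ft} by dilating $\sigma$ about the point $\lambda$ itself.
The generator $(\mu-\lambda)\partial_\mu$ of this dilation cancels the denominator of the resolvent kernel, and what remains is the right-hand side of~\eqref{eq:ft}.
Second, $(\lambda-t)^{-\alpha/2}f$ is entire in $\lambda$, so both Lax equations can be evaluated at $\lambda=t$.
There they give a homogeneous $2\times2$ linear system with a nonzero solution, and the vanishing of its determinant is~\eqref{eq:PDE}.
This replaces the computation with the local exponents $\pm\alpha/2$ of a matrix solution in~\cite{R}.

As a result we need no Riemann--Hilbert problem, no second solution of Bessel's equation, no local analysis of Cauchy integrals, no residue calculus, and no zero-curvature equation or hierarchy.
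No constant of integration has to be identified in~\eqref{eq:PDE}.
Besides elementary properties of~$\J_\alpha$, we use only the two classical facts stated at the start of the next section.

\section{Operator preliminaries}
\label{sec:operator}

\begin{itemize}
\item[(A)] \textit{Fredholm determinants}~\cite[Chapters~3 and~5]{Simon}.
For a trace-class operator $\mathcal A$ on a separable Hilbert space,
\[
\det(1-\mathcal A)=1+\sum_{n\geq1}\frac{(-1)^n}{n!}\sum_{\pi\in S_n}\sgn\pi\prod_{\gamma\text{ cycle of }\pi}\tr\mathcal A^{|\gamma|}.
\]
This is continuous in the trace norm.
It is nonzero exactly when $1-\mathcal A$ is injective, or equivalently invertible.
In that case its logarithmic derivative along a family differentiable in the trace norm is $-\tr\bigl((1-\mathcal A)^{-1}\mathcal A_x\bigr)$.
\item[(B)] \textit{Plancherel's theorem for the Hankel transform}~\cite[Chapter~9]{Akhiezer}.
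If $\alpha>-1$ and $\psi\in L^2(0,+\infty)$ has bounded support, then $k\mapsto\int_0^{+\infty}\sqrt{ky}\,\J_\alpha(ky)\psi(y)\,\dd y$ has the same $L^2(0,+\infty)$-norm as $\psi$.
\end{itemize}

\subsection{The Bessel kernel operator}

The function $j(z)=z^{-\alpha/2}\J_\alpha(\sqrt z)$ is entire, and $j(0)=2^{-\alpha}/\Gamma(\alpha+1)\neq0$.
For every $k\geq0$, the derivative $j^{(k)}(z)=(-2)^{-k}z^{-(\alpha+k)/2}\J_{\alpha+k}(\sqrt z)$ is $O(1+z)$ on $[0,+\infty)$; see~\cite[Chapter~10]{DLMF}.
For $s,r\geq0$, set
\be
\label{eq:phi}
\phi(x,s)=x^{\alpha+\frac12}j(x^2s)=\sqrt x\,s^{-\frac\alpha2}\J_\alpha(x\sqrt s),\qquad K(s,r)=\int_0^x\phi(y,s)\phi(y,r)\,\dd y.
\ee
The variable $s$ will play the role of $\lambda-t$, and we usually omit the argument $x$.
We have
\begin{align}
\label{eq:ode}
\phi_{xx}+s\phi&=\frac{4\alpha^2-1}{4x^2}\,\phi,
\\
\label{eq:CD0}
(s-r)K(s,r)&=\phi(s)\phi_x(r)-\phi_x(s)\phi(r).
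\end{align}
The first identity is Bessel's equation.
It shows that the two sides of the second have the same $x$-derivative, and both sides are $O(x^{2\alpha+2})$ as $x\to0_+$.

Comparing~\eqref{eq:CD0} with~\eqref{eq:Bessel} gives $x^2K_{\mathsf{Be}}(x^2s,x^2r)=\frac12(sr)^{\alpha/2}K(s,r)$.
The substitution $\lambda_i=x^2s_i$ in~\eqref{eq:Q} therefore yields
\be
\label{eq:Qm}
Q_\sigma(x,t)=1+\sum_{n\geq1}\frac{(-1)^n}{n!}\int_{(0,+\infty)^n}\det\bigl(K(s_i,s_j)\bigr)_{i,j=1}^n\prod_{i=1}^n\dd m(s_i),
\ee
where the signed measure $m$ and its bilinear form are given by
\be
\label{eq:form}
\dd m(s)=\frac12s^\alpha\sigma(t+cs)\,\dd s,\qquad\langle g,h\rangle=\int_0^{+\infty}gh\,\dd m,
\ee
with $c=1$.
The auxiliary parameter $c$ equals $1$ except when we explicitly vary it.

Let $H$ be the Hilbert space of real, locally absolutely continuous functions on $[0,+\infty)$ with
\[
\|h\|^2=(h,h)=\int_0^{+\infty}\bigl(h^2+{h_s}^2\bigr)(1+s)^{-8}\,\dd s<+\infty.
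\]
Sobolev's inequality on $[s,s+1]$ gives
\be
\label{eq:pointwise}
|h(s)|\leq C(1+s)^4\|h\|.
\ee
Hence $\langle g,h\rangle=(g,\mathcal Bh)$ for a bounded operator $\mathcal B$ that depends only on $(t,c)$.
For $k\leq2$ and $l\leq1$ we have $\partial_x^k\partial_s^lj(x^2s)=O\bigl((1+s)^3\bigr)$, uniformly for bounded $x$.
By dominated convergence, $x\mapsto j(x^2\,\cdot)$ is a $C^2$ map from $\mathbb R$ to $H$.
In particular $\|\phi(y,\cdot)\|=O(y^{\alpha+\frac12})$ as $y\to0_+$, and we can define
\be
\label{eq:K}
\K h=\int_0^x\phi(y,\cdot)\,\langle\phi(y,\cdot),h\rangle\,\dd y,\qquad\text{that is,}\qquad(\K h)(r)=\langle K(\cdot,r),h\rangle.
\ee
Thus $\K=\mathcal P\mathcal B$, where $\mathcal Ph=\int_0^x\phi(y,\cdot)\,(\phi(y,\cdot),h)\,\dd y$ depends only on $x$.

\begin{lemma}
\label{lemma:det}
The operator $\K$ is of trace class on $H$, with trace norm $O(x^{2\alpha+2})$ as $x\to0_+$, and $Q_\sigma=\det(1-\K)$.
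If $0\leq\sigma\leq1$, then $Q_\sigma\neq0$.
\end{lemma}

\begin{proof}
Formula~\eqref{eq:K} presents $\K$ as an integral of rank-one operators of norm $O(y^{2\alpha+1})$, which proves the first claim.
By Fubini's theorem it also gives, with indices modulo $n$,
\[
\tr\K^n=\int_{(0,x)^n}\prod_{i=1}^n\langle\phi(y_i,\cdot),\phi(y_{i+1},\cdot)\rangle\,\dd y_i=\int_{(0,+\infty)^n}\prod_{i=1}^nK(s_i,s_{i+1})\,\dd m(s_i).
\]
So the series in~(A) is the series~\eqref{eq:Qm}.

Now let $0\leq\sigma\leq1$ and suppose that $h=\K h$.
Put $\psi(y)=\langle\phi(y,\cdot),h\rangle=O(y^{\alpha+\frac12})$.
Then $h(s)=\int_0^x\phi(y,s)\psi(y)\,\dd y$ is entire, and
\[
\langle h,h\rangle=\int_0^x\psi(y)^2\,\dd y=\frac12\int_0^{+\infty}h(s)^2s^\alpha\,\dd s,
\]
where the second equality is~(B) with $s=k^2$.
Hence $\int_0^{+\infty}\bigl(1-\sigma(t+s)\bigr)h(s)^2s^\alpha\,\dd s=0$.
Since $\sigma\leq1$ and $\sigma\to0$ at $+\infty$, the function $h$ vanishes for large $s$, and so identically.
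Thus $1-\K$ is injective.
\end{proof}

\subsection{Translations and dilations of the weight}

The jumps of $\sigma$ require attention only in the next lemma. We write
\[
[g,h]=\frac12\int_t^{+\infty}(\lambda-t)^\alpha\,g(\lambda-t)\,h(\lambda-t)\,\dd\sigma(\lambda),
\]
and $sg$ denotes the function $s\mapsto sg(s)$.

\begin{lemma}
\label{lemma:form}
The integrals $[g,h]$ and $[sg,h]$ converge and define bounded symmetric forms on~$H$.
At $c=1$, the partial derivatives of $\mathcal B$ exist in operator norm, and
\[
\partial_t\langle g,h\rangle=[g,h],\qquad\partial_c\langle g,h\rangle=[sg,h].
\]
\end{lemma}

\begin{proof}
The difference quotients with step $\varepsilon$ equal $\frac12\int_0^{+\infty}s^\beta gh\,A_\varepsilon'(s)\,\dd s$, where
\begin{align*}
\beta&=\alpha,&A_\varepsilon(s)&=\frac1\varepsilon\int_s^{s+\varepsilon}\sigma(t+r)\,\dd r&&\text{for }\partial_t,\\
\beta&=\alpha+1,&A_\varepsilon(s)&=\frac1\varepsilon\int_s^{(1+\varepsilon)s}\sigma(t+r)\,\frac{\dd r}r&&\text{for }\partial_c.
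\end{align*}
In both cases $A_\varepsilon(s)\to\sigma(t+s)$ almost everywhere as $\varepsilon\to0$.
Moreover, $A_\varepsilon(s)=O\bigl((1+s)^{-n}\bigr)$ for every $n$, uniformly in $0<|\varepsilon|\leq\frac12$.

Suppose that $\beta>0$.
Integration by parts turns the quotient into $-\frac12\int_0^{+\infty}(s^\beta gh)_s\,A_\varepsilon\,\dd s$.
By~\eqref{eq:pointwise} and the Cauchy--Schwarz inequality, for any measurable $e$,
\[
\int_0^{+\infty}\bigl|(s^\beta gh)_s\,e\bigr|\,\dd s\leq C\|g\|\,\|h\|\Bigl(\bigl\|s^{\beta-1}(1+s)^8e\bigr\|_{L^1}+\bigl\|s^\beta(1+s)^8e\bigr\|_{L^2}\Bigr).
\]
Apply this with $e=\sigma(t+\cdot)$ and with $e=A_\varepsilon-\sigma(t+\cdot)$.
By dominated convergence, the quotients converge in norm to the bounded form $-\frac12\int_0^{+\infty}(s^\beta gh)_s\,\sigma(t+s)\,\dd s$.
Integrating by parts again, with vanishing boundary terms, gives $[g,h]$ or $[sg,h]$.

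It remains to treat $\partial_t$ when $\beta=\alpha\leq0$.
For smooth, compactly supported $\sigma$ the claim is immediate, because $A_\varepsilon'\to\sigma'(t+\cdot)$ uniformly, with supports in a fixed bounded set.
Subtracting such a function, we may assume that $\sigma$ vanishes near $t$.
(At a jump, we make it vanish on some interval $(t,t+\delta)$ and take $\varepsilon>0$.)
For small $\varepsilon$, the function $A_\varepsilon$ then vanishes on a fixed neighborhood of $s=0$, and the previous paragraph applies unchanged.
\end{proof}

\subsection{The resolvent}

From now on $(x,t)\in\Omega$, so that $\T=1-\K$ is invertible on $H$.
Both $\T$ and $\T^{-1}$ are symmetric with respect to $\langle\cdot,\cdot\rangle$.
Formula~\eqref{eq:K} maps every continuous function of polynomial growth into $H$.
Hence $\T$ is defined on all such functions, and it remains injective on them.
Set
\be
\label{eq:F}
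F=\T^{-1}\phi,\qquad R(\cdot,r)=\T^{-1}K(\cdot,r),\qquad a=\langle\phi,F\rangle.
\ee

Both $F\in H$ and $a$ are smooth functions of the triple $(\phi,\mathcal P,\mathcal B)$.
Here $\phi$ and $\mathcal P$ are $C^2$ functions of $x$ alone, while $\mathcal B$ does not depend on $x$.
By Lemma~\ref{lemma:form}, we may therefore differentiate $F$ and $a$ twice in $x$ and once in $t$ or $c$, in any order.
By~\eqref{eq:pointwise}, we may do the same to each value $F(s)$.
Moreover, the equation $\T F=\phi$ reads
\be
\label{eq:Fint}
F(s)=\phi(s)+\int_0^x\phi(y,s)\,\langle\phi(y,\cdot),F\rangle\,\dd y.
\ee
This shows that $F$ is entire in $s$ and that $F_s$ is jointly continuous in $(s,x,\mathcal B)$.
The chain rule thus applies when $s$ varies together with $x$ or $t$.

By~\eqref{eq:K} and~\eqref{eq:CD0}, respectively, every $h\in H$ satisfies
\be
\label{eq:rules}
\T_xh=-\langle\phi,h\rangle\,\phi,\qquad\T(sh)=s\,\T h+\langle\phi_x,h\rangle\,\phi-\langle\phi,h\rangle\,\phi_x.
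\ee
The first of these rules, inserted in~(A) and in the $x$-derivative of $\T F=\phi$, gives
\begin{gather}
\label{eq:Jacobi}
\frac{\partial_xQ_\sigma}{Q_\sigma}=-a,\qquad v=a+\frac{xt}2-\frac{4\alpha^2-1}{8x},
\\
\label{eq:TFx}
\T F_x=\phi_x+a\phi.
\end{gather}

\begin{lemma}
\label{lemma:CD}
For all $s,r\geq0$,
\be
\label{eq:CD}
(s-r)R(s,r)=F(s)F_x(r)-F_x(s)F(r).
\ee
In particular, $F$ and $F_x$ do not both vanish at $s=0$.
\end{lemma}

\begin{proof}
Let $G=\T^{-1}\phi_x$, so that $G=F_x-aF$ by~\eqref{eq:TFx}.
Since $\T^{-1}=1+\K\T^{-1}$ and $\T^{-1}$ is symmetric, we have $(\T^{-1}h)(r)=h(r)+\langle h,R(\cdot,r)\rangle$.
Using~\eqref{eq:rules} and~\eqref{eq:CD0}, we find
\[
\T\bigl((s-r)R(\cdot,r)\bigr)=\bigl(\phi_x(r)+\langle\phi_x,R(\cdot,r)\rangle\bigr)\phi-\bigl(\phi(r)+\langle\phi,R(\cdot,r)\rangle\bigr)\phi_x=G(r)\phi-F(r)\phi_x.
\]
By injectivity, $(s-r)R(s,r)=F(s)G(r)-G(s)F(r)$, which is~\eqref{eq:CD}.
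If $F(0)=F_x(0)=0$, then $R(\cdot,0)=0$, and hence $K(\cdot,0)=0$.
This is impossible, because $K(0,0)>0$ by~\eqref{eq:phi}.
\end{proof}

\section{Differential equations}
\label{sec:equations}

\subsection{The Sturm--Liouville equation}

\begin{proposition}
\label{prop:x}
For all $s\geq0$,
\be
\label{eq:Laxx}
F_{xx}+sF=(2v_x-t)F.
\ee
\end{proposition}

\begin{proof}
Differentiating~\eqref{eq:TFx} and using~\eqref{eq:rules}, we get
\[
\T F_{xx}=\phi_{xx}+a_x\phi+a\phi_x+\langle\phi,F_x\rangle\phi,\qquad\T(sF)=s\phi+\langle\phi_x,F\rangle\phi-a\phi_x.
\]
Add these identities and note that $\langle\phi,F_x\rangle+\langle\phi_x,F\rangle=a_x$.
By~\eqref{eq:ode} and~\eqref{eq:Jacobi},
\[
\T(F_{xx}+sF)=\biggl(\frac{4\alpha^2-1}{4x^2}+2a_x\biggr)\phi=(2v_x-t)\,\T F.
\]
The claim follows because $\T$ is injective.
\end{proof}

\subsection{Integral relations and the second Lax equation}

\begin{proposition}
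\label{prop:t}
We have
\be
\label{eq:relations}
a_t=[F,F],\qquad(xa)_x=-2[sF,F],
\ee
and, for all $s\geq0$,
\be
\label{eq:Laxt}
s(F_t-F_s)-\frac\alpha2F=\frac12v_{xt}F-v_tF_x.
\ee
\end{proposition}

\begin{proof}
Let a dot denote $\partial_t$ or $\partial_c$, and let $b$ be the corresponding derivative of the form $\langle\cdot,\cdot\rangle$.
Differentiating $\T F=\phi$ gives $\T\dot F=\int_0^x\phi(y,\cdot)\,b(\phi(y,\cdot),F)\,\dd y$.
Let $g\in H$ be independent of $t$ and $c$, and put $h=\T^{-1}g$.
Then the derivative of $\langle g,F\rangle$ is
\[
b(g,F)+\langle h,\T\dot F\rangle=b(g,F)+b(\K h,F)=b(h,F).
\]
Take $g=\phi$, and then $g=K(\cdot,r)$, for which $\langle g,F\rangle=F(r)-\phi(r)$.
By Lemma~\ref{lemma:form},
\be
\label{eq:variation}
a_t=[F,F],\quad a_c=[sF,F],\quad F_t(r)=[R(\cdot,r),F],\quad F_c(r)=[sR(\cdot,r),F].
\ee
In particular $a_{xt}=2[F_x,F]$.
Combining the last two formulas in~\eqref{eq:variation} with~\eqref{eq:CD}, we obtain
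\be
\label{eq:key}
rF_t(r)-F_c(r)=[(r-s)R(\cdot,r),F]=F(r)[F_x,F]-F_x(r)[F,F]=\frac12a_{xt}F(r)-a_tF_x(r).
\ee

On the other hand, $c$ can be scaled away.
By~\eqref{eq:phi}, $\phi(x,s)=c^{\frac\alpha2+\frac14}\phi(x/\sqrt c,cs)$.
Rescaling the integration variables in $\T F=\phi$ and using uniqueness of the solution, we get
\[
F(x,s;t,c)=c^{\frac\alpha2+\frac14}F(x/\sqrt c,cs;t,1),\qquad a(x;t,c)=c^{-\frac12}a(x/\sqrt c;t,1).
\]
At $c=1$ it follows that
\[
F_c=\Bigl(\frac\alpha2+\frac14\Bigr)F-\frac x2F_x+sF_s,\qquad a_c=-\frac12(xa)_x.
\]
The second identity completes the proof of~\eqref{eq:relations}.
The first turns~\eqref{eq:key} into~\eqref{eq:Laxt}, since $v_t=a_t+\frac x2$ and $v_{xt}=a_{xt}+\frac12$.
\end{proof}

\subsection{The nonlinear equation}

\begin{proposition}
\label{prop:PDE}
Equation~\eqref{eq:PDE} holds on $\Omega$.
\end{proposition}

\begin{proof}
At $s=0$, equations~\eqref{eq:Laxt} and~\eqref{eq:Laxx} become
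\[
2v_tF_x=(v_{xt}+\alpha)F,\qquad F_{xx}=(2v_x-t)F.
\]
Differentiate the first in $x$, and use the second to eliminate $F_{xx}$.
Together with the first equation, this gives
\[
\begin{pmatrix}v_{xt}+\alpha&-2v_t\\2(2v_x-t)v_t-v_{xxt}&v_{xt}-\alpha\end{pmatrix}\begin{pmatrix}F\\F_x\end{pmatrix}\bigg|_{s=0}=0.
\]
The vector is nonzero by Lemma~\ref{lemma:CD}, so the determinant of the matrix vanishes:
\[
{v_{xt}}^2-\alpha^2+4(2v_x-t){v_t}^2-2v_{xxt}v_t=0.\qedhere
\]
\end{proof}

\section{Small-\texorpdfstring{$x$}{x} asymptotics}

\begin{proposition}
\label{prop:small}
Fix $t\in\mathbb R$ and $s\geq0$.
As $x\to0_+$, we have $Q_\sigma\to1$, $\|F\|=O(x^{\alpha+\frac12})$, $F(s)\sim\phi(s)$, and
\be
\label{eq:asmall}
x^{-2\alpha-1}a\to j(0)^2\langle1,1\rangle=\frac{2^{-2\alpha-1}}{\Gamma(\alpha+1)^2}\int_t^{+\infty}(\lambda-t)^\alpha\sigma(\lambda)\,\dd\lambda.
\ee
\end{proposition}

\begin{proof}
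By Lemma~\ref{lemma:det}, $Q_\sigma\to1$ and $\T^{-1}\to1$ in norm.
Since $x^{-\alpha-\frac12}\phi=j(x^2\,\cdot)$ tends in $H$ to the nonzero constant $j(0)$, so does $x^{-\alpha-\frac12}F$.
The remaining claims follow from~\eqref{eq:pointwise} and $a=\langle\phi,F\rangle$.
\end{proof}

\begin{remark}
In view of~\eqref{eq:Jacobi}, the limit~\eqref{eq:asmall} is the second theorem of~\cite{R}.
It is stated there for smooth $\sigma$ with rapidly decreasing derivatives, and we see that Assumption~\ref{assumption} suffices.
\end{remark}

\section{Proof of Theorem~\ref{thm}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Part~\textit{(i)} is contained in Proposition~\ref{prop:small} and Lemma~\ref{lemma:det}, and part~\textit{(ii)} is Proposition~\ref{prop:PDE}.
For~\textit{(iii)}, define
\[
f(x;\lambda,t)=s^{\frac\alpha2}F(x,s;t,1),\qquad s=\lambda-t>0.
\]
Then~\eqref{eq:SL} follows from~\eqref{eq:Laxx} and from $F(s)\sim\phi(s)$.
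At fixed $\lambda$,
\[
(\lambda-t)f_t=s^{\frac\alpha2}\Bigl(s(F_t-F_s)-\frac\alpha2F\Bigr),
\]
so~\eqref{eq:ft} follows from~\eqref{eq:Laxt}.
Since $2v_t=x+2a_t$, the first relation in~\eqref{eq:relations} is~\eqref{eq:nonlocal}.

By the second relation in~\eqref{eq:relations}, the inner integral in~\eqref{eq:integration} equals $2[sF,F]=-(ya)_y$, where $F$ and $a$ are evaluated at $(y,t)$.
Both this quantity and $a$ are $O(y^{2\alpha+1})$ as $y\to0_+$, by Lemma~\ref{lemma:form} and Proposition~\ref{prop:small}.
If $Q_\sigma(\cdot,t)$ has no zero in $(0,x]$, an integration by parts therefore gives
\[
-\int_0^x\log\biggl(\frac xy\biggr)\bigl(y\,a(y,t)\bigr)_y\,\dd y=-\int_0^xa(y,t)\,\dd y=\log Q_\sigma(x,t).
\]
The last equality uses~\eqref{eq:Jacobi} and $Q_\sigma(0_+,t)=1$.
This proves~\eqref{eq:integration}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akhiezer}
N.~I.~Akhiezer.
\textit{Lectures on Integral Transforms}.
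Transl. Math. Monogr. 70, American Mathematical Society, 1988.

\bibitem{ACQ}
G.~Amir, I.~Corwin, and J.~Quastel.
Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions.
\textit{Comm. Pure Appl. Math.} 64 (2011), 466--537.

\bibitem{BBK}
Z.~Bajnok, B.~Boldis, and G.~P.~Korchemsky.
Tracy--Widom distribution in four-dimensional supersymmetric Yang--Mills theories.
\textit{Phys. Rev. Lett.} 133 (2024), 031601. arXiv:2403.13050.

\bibitem{BK}
A.~V.~Belitsky and G.~P.~Korchemsky.
Crossing bridges with strong Szeg\H{o} limit theorem.
arXiv:2006.01831.

\bibitem{CCR}
M.~Cafasso, T.~Claeys, and G.~Ruzza.
Airy kernel determinant solutions to the KdV equation and integro-differential Painlev\'e equations.
\textit{Comm. Math. Phys.} 386 (2021), 1107--1153.

\bibitem{CD}
C.~Charlier and A.~Doeraene.
The generating function for the Bessel point process and a system of coupled Painlev\'e~V equations.
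\textit{Random Matrices Theory Appl.} 8 (2019), 1950008.

\bibitem{CT}
T.~Claeys and S.~Tarricone.
On the integrable structure of deformed sine kernel determinants.
arXiv:2309.03803.

\bibitem{DS}
D.~Dai and H.-H.~Sheng.
Fredholm determinant solutions to the modified KP hierarchy and 2D Toda lattice: isospectral and non-isospectral reductions.
arXiv:2609.37421.

\bibitem{Dyson}
F.~J.~Dyson.
Fredholm determinants and inverse scattering problems.
\textit{Comm. Math. Phys.} 47 (1976), 171--183.

\bibitem{GL}
I.~M.~Gelfand and B.~M.~Levitan.
On the determination of a differential equation from its spectral function.
\textit{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 309--360.

\bibitem{IIKS}
A.~R.~Its, A.~G.~Izergin, V.~E.~Korepin, and N.~A.~Slavnov.
Differential equations for quantum correlation functions.
\textit{Internat. J. Modern Phys. B} 4 (1990), 1003--1037.

\bibitem{MSZ}
L.~Molag, G.~L.~F.~Silva, and L.~Zhang.
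Conditional thinning and multiplicative statistics of Laguerre-type orthogonal polynomial ensembles.
arXiv:2602.18113.

\bibitem{DLMF}
\textit{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov}.

\bibitem{R}
G.~Ruzza.
Bessel kernel determinants and integrable equations.
\textit{Ann. Henri Poincar\'e} (2025). arXiv:2401.11213.

\bibitem{Simon}
B.~Simon.
\textit{Trace Ideals and Their Applications}, second edition.
Math. Surveys Monogr. 120, American Mathematical Society, 2005.

\bibitem{TW}
C.~A.~Tracy and H.~Widom.
Level spacing distributions and the Bessel kernel.
\textit{Comm. Math. Phys.} 161 (1994), 289--309.

\end{thebibliography}

\end{document}
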